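\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Sym}{\mathcal S}
\newcommand{\HH}{\mathcal H}
\newcommand{\Bl}{\mathcal B}
\newcommand{\Nk}{\mathcal N}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}
\title{On the Single-Determinant Problem\\ for Backflow Wave Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
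We determine how many backflow determinants with continuous orbitals are needed
for variational calculations with electrons in three dimensions. For density in
the Sobolev spaces $H^1$ and $H^2$ the optimal number is $1$, $2$ or $4$,
depending on whether the determinants are real or complex and full or
spin-factorized. In particular, one real full determinant reaches the exact
ground state energy of every molecule. However, the electron--electron cusp
obstructs this approximation topologically as soon as a certain four-electron
contact amplitude is nonzero. Then an energy error $\delta$ forces the variance of
the local energy to be of size $\exp(c/\delta)$ for small $\delta$, and this order is
attained. One real spin-factorized determinant does not reach the energy at all.
The contact condition is proven for all sufficiently highly charged atomic ions
with at least four electrons.
\end{abstract}

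{\small
\begin{center}
{\bf Keywords}\\[1ex]
Backflow Determinants, FermiNet, Variational Monte Carlo,\\
Coulomb Cusp, Stiefel--Whitney Classes\\[2ex]
{\bf MSC 2020}\\[1ex]
81V55 (Primary) 41A30, 46E35, 55R40, 35J10 (Secondary)
\end{center}}

\section{Introduction}
A variational Monte Carlo calculation needs a family of antisymmetric trial
functions that meets two demands. The family has to contain states of nearly
minimal energy, and the variance of the local energy in these states has to be
moderate, because this variance governs the statistical error. Neural network
wave functions \cite{PSMF,HSN} use sums of \emph{backflow determinants}, that is,
determinants whose orbitals depend on all electrons. This paper is about the
number of determinants that the two demands require.

Pfau, Spencer, Matthews and Foulkes raised this question when they introduced
FermiNet \cite[Appendix B]{PSMF}. By an argument of Hutter \cite{Hutter}, one
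determinant represents every antisymmetric function. In three dimensions,
however, that argument uses discontinuous orbitals, which no network produces,
and in computations the accuracy does improve with the number of determinants.
Hutter suggested that this reflects the limited capacity of the network rather
than a limit of the determinant. Lin, Goldshlager and Lin \cite{LGL} pointed out
that it is unclear whether the wave functions of physical interest can be
represented. They found numerically that one spin-factorized determinant is not
expressive enough, and that one full determinant does considerably better.

The subsequent work on continuous orbitals supplied upper bounds. For uniform
approximation of $N$ particles in $\R^3$, $3N+1$ antisymmetric basis functions
suffice \cite{ChenLu,Fu}. Recently Carleo and Rossi \cite{CR} posed the problem in
$H^1$ and $H^2$, the norms that control energy and variance, and proved
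completeness using fixed determinants of Vandermonde form. This is the work
closest to ours. Results of that kind do not decide the original question for
real orbitals, the standard choice for molecules. A fixed real determinant
passes its nodal hypersurface on to all of its symmetric multiples, whereas a
backflow determinant can adapt its nodes to the state. We settle the question in
both norms, with matching lower bounds, and we find the price of a single
determinant for actual Coulomb ground states.

\subsection{Preliminaries}
Let $N=N_\up+N_\dn\ge2$ and $n=3N$. A configuration is a point
$X=(x_1,\dots,x_N)\in\R^n$. The first $N_\up$ electrons have spin up, and we write
$y_j:=x_{N_\up+j}$ for the others. The group $\Sym=S_{N_\up}\times S_{N_\dn}$
permutes the electrons. A function is \emph{antisymmetric} if
$\psi(\pi X)=\sgn(\pi)\psi(X)$ for all $\pi\in\Sym$, and \emph{symmetric} if it is
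$\Sym$-invariant. For $\K=\R$ or $\C$, let $\HH^s_\K$ be the space of antisymmetric
$\K$-valued functions in $H^s(\R^n)$.

\begin{definition}
An \emph{orbital matrix} is a continuous map $\Phi:\R^n\to\K^{N\times N}$ with
$\Phi(\pi X)=\pi\Phi(X)$ for all $\pi\in\Sym$, where $\pi$ permutes the rows as it
permutes the electrons. We call $\det\Phi$ a \emph{full determinant}. If
$\Phi=\operatorname{diag}(\Phi^\up,\Phi^\dn)$ with blocks of sizes $N_\up$ and
$N_\dn$, we call $\det\Phi=\det\Phi^\up\det\Phi^\dn$ a \emph{block determinant}.
\end{definition}

Both blocks may depend on all electrons. Coefficients and Jastrow factors can be
absorbed into a column. The original FermiNet uses real block determinants, and
its full determinant mode uses real full ones \cite{LGL}. Our lower bounds use
nothing about $\Phi$ beyond the definition, so they hold for every architecture.

A \emph{molecule} is the operator
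\[
H=-\frac12\Delta-\sum_{j,\nu}\frac{Z_\nu}{|x_j-R_\nu|}+\sum_{i<j}\frac1{|x_i-x_j|}
\]
on $\HH^0_\C$, with finitely many nuclei $R_\nu$ of charges $Z_\nu>0$. It is
self-adjoint on $\HH^2_\C$. Its graph norm is equivalent to the $H^2$-norm, and its
form norm to the $H^1$-norm \cite{Kato}. Its eigenfunctions are bounded and
continuous \cite{Simon}. Let $E_0=\inf\operatorname{spec}H$. For $\|\psi\|=1$ we put
\[
\delta(\psi):=\langle\psi,H\psi\rangle-E_0,\qquad
\Var(\psi):=\|(H-E_0-\delta(\psi))\psi\|^2 ,
\]
for $\psi\in\HH^1_\C$ and $\psi\in\HH^2_\C$, respectively. The second quantity is the
variance of the local energy $H\psi/\psi$ under $|\psi|^2dX$. Unlabelled norms are
$L^2$-norms. The letters $c$ and $C$ denote positive constants that may change from
line to line.

\subsection{Outline of the Paper}
We proceed along four questions.

\begin{question}
How many determinants are sufficient?
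\end{question}
The answer is contained in the following table.
\begin{equation}\label{table}
\begin{array}{l|cc}
 & \text{dense in }\HH^1 & \text{dense in }\HH^2\\\hline
\text{real block} & 2 & 4\\
\text{complex block} & 1 & 2\\
\text{real full} & 1 & 2\\
\text{complex full} & 1 & 1
\end{array}
\end{equation}
The proof in Section \ref{sec:upper} represents a function exactly away from a set
that is too thin to be seen by the norm. For the two block rows it uses fixed
Vandermonde determinants in the manner of \cite{CR}, and we claim no novelty for
these upper bounds. For the two full rows one column has to move with the state.

\begin{question}
Are these numbers optimal?
\end{question}
They are, as soon as there are four electrons of each spin; two of each spin
suffice for all entries except the $4$. In Section \ref{sec:zeros} we show that a
sum of too few determinants must vanish somewhere on every member of certain
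families of circles, spheres or three-manifolds. Sobolev norms detect such zeros.

\begin{question}
Does the obstruction occur for physical wave functions?
\end{question}
It does, and the Coulomb repulsion itself produces it. Where two electrons of each
spin meet, an eigenfunction behaves like $(x_1-x_2)^TB\,(y_1-y_2)$ with a
$3\times3$ matrix $B$. For a product of two ordinary Slater determinants, $B$ has rank
at most one. In Section \ref{sec:cusp} we prove that, whenever $B+B^T\neq0$, the
cusp terms of the next order create a sphere on which the eigenfunction has no
zero. In Section \ref{sec:ions} we verify this condition for highly charged ions.

\begin{question}
What does the obstruction cost?
\end{question}
For one real block determinant it costs a fixed amount of energy. For one real
full determinant it costs no energy, but the best energy error compatible with
variance at most $V$ is of exact order $1/\log V$. In particular, the variance
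diverges along every minimizing sequence. This is proven in
Section \ref{sec:cost}.

\medskip
Two technical lemmas are deferred to the appendices.

\section{Sufficient Numbers of Determinants}\label{sec:upper}
Let $\ell_1,\ell_2,\ell_3$ be the coordinate functions on $\R^3$, and let
$\ell_4=\ell_1+\ell_2+\ell_3$. We attach two objects to a real or complex linear form
$\ell$ on $\R^3$.
\begin{itemize}
\item $\Phi_\ell$ is the block orbital matrix whose two blocks are the Vandermonde
matrices of the numbers $\ell(x_j)$. Its determinant $D_\ell$ is the product of the
differences $\ell(x_j-x_i)$ over all pairs $i<j$ of equal spin.
\item $W_\ell$ is the $N\times(N-1)$ matrix with rows
$(1,\ell(x_j),\dots,\ell(x_j)^{N-2})$. Its cofactor vector $c_\ell$ is defined by
$\det(W_\ell,u)=\sum_jc_{\ell,j}u_j$ for $u\in\K^N$. We have
$c_\ell(\pi X)=\sgn(\pi)\,\pi c_\ell(X)$. Moreover, $c_\ell(X)=0$ iff the $\ell(x_j)$ take
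at most $N-2$ values, that is, iff $\ell(x_i-x_j)=0$ for two different pairs $\{i,j\}$.
\end{itemize}

\begin{lemma}\label{lem:rep}
Let $\lambda_1,\dots,\lambda_K$ be $\K$-valued linear forms. Let $\psi$ be continuous,
antisymmetric and $\K$-valued.
\begin{enumerate}
\item If $\psi$ vanishes near the common zero set of the $D_{\lambda_k}$, it is a sum of
$K$ block determinants over $\K$.
\item If $\psi$ vanishes near the common zero set of the $c_{\lambda_k}$, it is a sum of
$K$ full determinants over $\K$.
\end{enumerate}
If $\psi\in C_c^\infty$, the orbital matrices can be chosen in $C_c^\infty$.
\end{lemma}
\begin{proof}
In the first case multiply the first column of $\Phi_{\lambda_k}$ by the symmetric
function $\psi\overline{D_{\lambda_k}}/\sum_l|D_{\lambda_l}|^2$. In the second case append
to $W_{\lambda_k}$ the column $\psi\,\overline{c_{\lambda_k}}/\sum_l|c_{\lambda_l}|^2$, which has
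the required transformation law. The quotients are extended by zero. In both
cases the $K$ determinants add up to $\psi$. For the last claim multiply the matrices by a
symmetric cutoff that equals $1$ on $\operatorname{supp}\psi$.
\end{proof}

We call $\{x_i=x_j\}$ a \emph{Pauli subspace} if $i\ne j$ have equal spin.

\begin{lemma}\label{lem:codim}
Each of the following sets is a finite $\Sym$-invariant union of linear subspaces.
\begin{enumerate}
\item $\{D_{\ell_1}=D_{\ell_2}=0\}$ and $\{c_{\ell_1}=0\}$. Here all subspaces have
codimension $2$.
\item $\{c_{\ell_1}=c_{\ell_2}=0\}$. Here all subspaces have codimension $4$.
\item $\{D_{\ell_1}=\dots=D_{\ell_4}=0\}$. Here each subspace has codimension $4$ or is a
Pauli subspace.
\end{enumerate}
\end{lemma}
\begin{proof}
The subspaces are cut out by functionals $\ell_k\otimes u$, where $u=e_i-e_j\in\R^N$.
Vectors $u$ that belong to two different pairs are independent, and so are
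$\ell_1,\ell_2$. This gives the first two items. For the third, the only relation among
the four forms is $\ell_1+\ell_2+\ell_3-\ell_4=0$. Hence
$\sum_ka_k\,\ell_k\otimes u_k=0$ implies $a_1u_1=a_2u_2=a_3u_3=-a_4u_4$. So the four
functionals are independent unless all four pairs agree, and then they cut out a
Pauli subspace.
\end{proof}

Fix a smooth function $h:\R\to[0,1]$ with $h=1$ on $(-\infty,1]$ and $h=0$ on $[2,\infty)$.
Let $d$ be the distance to a linear subspace of codimension $m$. For $t\ge1$ define
the logarithmic cutoff $\chi_t:=h(t^{-1}\log(1/d))$. It vanishes near the subspace.
Its derivatives are supported in $e^{-2t}\le d\le e^{-t}$, and for $j=1,2$
\begin{equation}\label{eq:cut}
|\nabla^j\chi_t|\le\frac C{t\,d^j},\qquad\text{hence}\qquad
\int_{\R^m}|\nabla^j\chi_t|^2\le\frac Ct\quad\text{if }m\ge2j .
\end{equation}
The integral is taken over the normal space.

\begin{proposition}\label{prop:upper}
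For all $N_\up,N_\dn$, the numbers of determinants in table \eqref{table} suffice for
density, even with orbital matrices in $C^\infty_c$.
\end{proposition}
\begin{proof}
Let $s\in\{1,2\}$. Let $\Sigma$ be a finite invariant union of subspaces, each of which
has codimension at least $2s$ or is a Pauli subspace. We claim that the
antisymmetric functions in $C_c^\infty(\R^n\setminus\Sigma)$ are dense in $\HH^s_\K$.

Start with an antisymmetric $\psi\in C^\infty_c(\R^n)$. For a subspace of codimension at
least $2s$, \eqref{eq:cut} gives $\chi_t\psi\to\psi$ in $H^s$. For a Pauli subspace we have
$m=3$, so only the term $\psi\nabla^2\chi_t$ needs attention. It tends to zero in $L^2$
because $|\psi|\le Cd$. Multiplication by $\chi_t$ does not remove zeros, so we can treat
the subspaces one after another. Antisymmetrizing at the end proves the claim.

Now apply Lemmas \ref{lem:rep} and \ref{lem:codim}. For real block determinants use
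$\ell_1,\dots,\ell_{2s}$. For real full determinants use $\ell_1,\dots,\ell_s$. For complex
block determinants use the first $s$ of the forms $\ell_1+i\ell_2$ and $\ell_3+i\ell_4$. For
complex full determinants use $\ell_1+i\ell_2$. In the complex cases the zero set is
contained in the common zero set belonging to the real and imaginary parts of
the forms.
\end{proof}

\section{Forced Zeros and Optimality}\label{sec:zeros}
From now on $N_\up,N_\dn\ge2$. Let $\tau_1\in\Sym$ exchange $x_1$ with $x_2$ and $y_1$ with
$y_2$. If $N_\up,N_\dn\ge4$, let $\tau_2$ exchange $x_3$ with $x_4$ and $y_3$ with $y_4$.

\begin{definition}
A \emph{test map} on the unit sphere $M=S^1$ or $M=S^2$ is an affine map
$\sigma(\omega)=a+A\omega$ into $\R^n$ with $\tau_1a=a$ and $\tau_1A=-A$. A test map on
$M=S^1\times S^2$ has the form $\sigma(\omega_1,\omega_2)=a+A_1\omega_1+A_2\omega_2$ with
$\tau_ja=a$ and $\tau_jA_j=-A_j$ for $j=1,2$. The test maps on $M$ form a
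finite-dimensional vector space $\mathcal T_M$.
\end{definition}

Thus $\tau_1$ and $\tau_2$ act on the image of $\sigma$ as the antipodal maps of the spheres.

\begin{definition}
The following three classes of functions are called \emph{critical}: single real
full determinants, sums of two real block determinants, and single complex block
determinants.
\end{definition}

\begin{proposition}\label{prop:zero}
A function $\psi$ has a zero on $\sigma(M)$ for every $\sigma\in\mathcal T_M$ in each of
these cases:
\begin{enumerate}
\item $M=S^1$, and $\psi$ is a real block determinant.
\item $M=S^2$, and $\psi$ belongs to a critical class.
\item $M=S^1\times S^2$, and $\psi$ is a sum of three real block determinants.
\end{enumerate}
\end{proposition}
\begin{proof}
For a block orbital matrix, $\det\Phi^\up\circ\sigma$ is odd in each sphere variable. It
suffices to find a common zero of these factors.
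\begin{itemize}
\item An odd real function on $S^1$ has a zero. By the Borsuk--Ulam theorem, so has
an odd map $S^2\to\R^2=\C$. This gives the first item and the block cases of the second.
\item Let $\Phi$ be a real full orbital matrix, and let $\gamma$ be the tautological line
bundle on $\R P^2$, with $\beta=w_1(\gamma)$. On $\R^N$ the permutation $\tau_1$ has the
eigenvalue $-1$ with multiplicity two. So the columns of $\Phi\circ\sigma$ are $N$ sections
of $\gamma\oplus\gamma\oplus\R^{N-2}$. This bundle has total Stiefel--Whitney class
$(1+\beta)^2=1+\beta^2\ne1$ (see \cite{MS}). Hence it is nontrivial, and the columns are
dependent somewhere.
\item In the third case the three factors form a section of the sum of three copies
of a line bundle on $\R P^1\times\R P^2$. That line bundle has $w_1=\alpha+\beta$, where
$\alpha$ generates $H^1(\R P^1;\mathbb Z/2)$. Since $(\alpha+\beta)^3=\alpha\beta^2\neq0$, the
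section has a zero.\qedhere
\end{itemize}
\end{proof}

Characteristic classes of this permutation bundle were used against invertible
interpolation matrices by Cohen and Handel \cite{CH}. To make the zeros visible in
Sobolev norms we average over test maps. The second estimate below is a sliced
form of the Brezis--Gallouet inequality \cite{BG}.

\begin{lemma}\label{lem:slice}
Let $\Bl$ be a ball in $\mathcal T_M$. For continuous $u$ on $\R^n$ put
$I(u):=\int_\Bl\max_M|u\circ\sigma|^2\,d\sigma$. Then, with $C$ depending only on $\Bl$,
\begin{enumerate}
\item $I(u)\le C\|u\|_{H^1}^2$ for $M=S^1$;
\item $I(u)\le C\bigl(\log R\;\|u\|^2_{H^1}+R^{-2}\|u\|^2_{H^2}\bigr)$ for $M=S^2$ and all $R\ge2$;
\item $I(u)\le C\|u\|^2_{H^2}$ for $M=S^1\times S^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Mollification converges locally uniformly and in $H^s$, so we may assume that $u$ is smooth.
For $\omega\in M$ the evaluation $\sigma\mapsto\sigma(\omega)$ is a linear surjection
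$\mathcal T_M\to\R^n$. It depends continuously on $\omega$, and $M$ is compact. Hence
$\int_\Bl|f(\sigma(\omega))|^2d\sigma\le C\|f\|^2$ uniformly in $\omega$. By the chain rule,
\[
\int_\Bl\|u\circ\sigma\|^2_{H^s(M)}\,d\sigma\le C\|u\|_{H^s}^2,\qquad s=1,2 .
\]
The first and the third item now follow from the Sobolev embedding on $M$. For the
second, expand a function on $S^2$ in spherical harmonics, $f=\sum_lf_l$. We have
$\max|f_l|\le\sqrt{2l+1}\,\|f_l\|$. Split the sum at $l=R$ and apply the Cauchy--Schwarz
inequality to both parts. This gives
\[
\max|f|^2\le 2\sum_{l\le R}\frac{2l+1}{(1+l)^2}\sum_l(1+l)^2\|f_l\|^2
+2\sum_{l>R}\frac{2l+1}{(1+l)^4}\sum_l(1+l)^4\|f_l\|^2 ,
\]
which is at most $C(\log R\,\|f\|_{H^1}^2+R^{-2}\|f\|^2_{H^2})$.
\end{proof}

\begin{theorem}\label{thm:table}
For $N_\up,N_\dn\ge4$, every entry of table \eqref{table} is the smallest number of
determinants that gives density. For all entries except the $4$, this holds already
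for $N_\up,N_\dn\ge2$.
\end{theorem}
\begin{proof}
Sufficiency is Proposition \ref{prop:upper}. For each of the three manifolds $M$ we
construct a real antisymmetric $g\in C_c^\infty$ and a test map $\sigma_0$ such that $g$ has
no zero on $\sigma_0(M)$.

For $M=S^1$ or $S^2$, assign one small ball in $\R^3$ to the pair $x_1,x_2$, one to the pair
$y_1,y_2$, and one to each other electron, all of them disjoint. Let $\chi$ be a bump
function that confines each electron to its ball, equals $1$ near the centres, and is
invariant under the exchange within each pair. Let $g$ be the antisymmetrization of
$\chi\cdot(x_1-x_2)\cdot(y_1-y_2)$. Let $\sigma_0$ keep the midpoints of the pairs and the other
electrons at the centres, and put $x_1-x_2=y_1-y_2=\eta\omega$. For small $\eta>0$, the function
$g\circ\sigma_0$ is a positive constant. For $M=S^1\times S^2$ use two more pairs and the
additional factor $(x_3-x_4)\cdot(y_3-y_4)$.

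There is a ball $\Bl$ around $\sigma_0$ with $|g|\ge c$ on $\sigma(M)$ for all $\sigma\in\Bl$. If
$\psi$ is as in Proposition \ref{prop:zero}, then $I(\psi-g)\ge c^2\operatorname{vol}\Bl$. By
Lemma \ref{lem:slice}, $g$ has positive $H^1$-distance from the real block determinants in
the first case. In the other two cases it has positive $H^2$-distance from the critical
classes and from the sums of three real block determinants, respectively. These are
the lower bounds for the four entries that exceed $1$.
\end{proof}

\section{The Cusp Criterion}\label{sec:cusp}
\begin{definition}
A continuous antisymmetric function is \emph{obstructed} if it has no zero on
$\sigma(S^2)$ for some test map $\sigma$.
\end{definition}

By Proposition \ref{prop:zero}, an obstructed function does not even share its zero set
with a member of a critical class. We now look for such spheres close to a
four-electron collision.

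A \emph{contact point} is a configuration $X_0$ with $x_1=x_2=y_1=y_2=a$, such that $a$, the
remaining electrons and the nuclei are pairwise distinct. We write $Y=X-X_0$ and use
the linear coordinates
\[
v=x_1-x_2,\qquad w=y_1-y_2,\qquad r=\tfrac12(x_1+x_2)-\tfrac12(y_1+y_2),
\]
together with $Y'$, which lists the displacements of the centre of mass of the four
electrons and of the other electrons. Antisymmetric functions are odd in $v$ and odd
in $w$. Let $V_4$ be the sum of the six Coulomb repulsions among the four electrons. It is
homogeneous of degree $-1$ in $Y$, and $V_4\ge c/|Y|$. Near $X_0$ an eigenfunction satisfies
\begin{equation}\label{eq:local}
\Delta\psi=2(V_4+V_{\rm reg})\psi\qquad\text{with bounded }V_{\rm reg}.
\end{equation}

Expansions at coalescence points are studied in general in \cite{HHS}. We need the
explicit third-order term, and derive it from the following lemma, proven in
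Appendix \ref{app:taylor}.

\begin{lemma}\label{lem:taylor}
Let $\beta>0$ be a non-integer. Let $u$ be bounded and continuous for $|Y|<\rho$, and suppose
that its distributional Laplacian is a function with $|\Delta u|\le\Lambda V_4|Y|^{\beta-1}$. Then
there is a unique polynomial $p$ of degree less than $\beta$ with
\[
|u-p|\le C(\Lambda+\sup|u|)\,|Y|^\beta\qquad\text{for }|Y|<\rho/2 .
\]
The constant depends only on $n$, $\beta$ and $\rho$.
\end{lemma}

\begin{corollary}\label{cor:B}
Let $\psi$ be real, bounded, continuous and antisymmetric, with
$|\Delta\psi|\le\Lambda V_4|\psi|$ on a ball around $X_0$. Then there is a unique real $3\times3$ matrix
$B$ such that, on a smaller ball,
\[
|\psi-v^TBw|\le C\sup|\psi|\;|Y|^{5/2}.
\]
The smaller ball and $C$ depend only on $\Lambda$ and the given ball.
\end{corollary}
\begin{proof}
Apply the lemma with $\beta=\frac12,\frac32,\frac52$ in turn. By uniqueness, $p$ is odd in $v$ and in
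$w$ each time. So $p=0$ in the first two steps, and the resulting bound on $\psi$ is the
hypothesis for the next step. In the last step $p$ is bilinear in $v$ and $w$.
\end{proof}

\begin{definition}
A real eigenfunction has \emph{singlet contact} if $B+B^T\ne0$ at some contact point.
\end{definition}

The name refers to the fact that the symmetric part of $B$ is the component in which the
four electrons have total spin zero. The condition says that this component vanishes, at
one point at least, no faster than the Pauli principle demands.

Put $P:=v^TBw$, and for $z\in\R^3$ put
\begin{equation}\label{eq:G}
G(z):=\tfrac1{24}\,|z|\,q(z),\qquad q(z):=z^TBz+\tfrac13(\tr B)|z|^2 .
\end{equation}
With $z=x_1-y_1=r+\frac12(v-w)$ we define
\begin{align*}
U_0(v,w,r)&:=|z|\bigl(\tfrac12v^TBw+\tfrac18v^TBz-\tfrac18z^TBw\bigr)-G(z),\\
U(v,w,r)&:=\tfrac14(|v|+|w|)P+\sum_{e,e'=\pm1}ee'\,U_0(ev,e'w,r).
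\end{align*}

\begin{proposition}\label{prop:exp}
Let $\psi$ be a real eigenfunction and $X_0$ a contact point. There is a matrix $L(r)$, linear
in $r$, such that on the subspace $Y'=0$
\[
\psi=P+T+O(|Y|^{7/2}),\qquad T:=U+v^TL(r)\,w .
\]
\end{proposition}
\begin{proof}
\begin{enumerate}
\item We have $\Delta U=2V_4P$.

On functions of $v,w,z$ the Laplacian of $\R^n$ is
$2(\Delta_v+\Delta_w+\Delta_z+\nabla_v\cdot\nabla_z-\nabla_w\cdot\nabla_z)$. Therefore
\begin{align*}
\Delta(|z|\,v^TBw)&=(4v^TBw+2z^TBw-2v^TBz)/|z|,\\
\Delta(|z|\,v^TBz)&=(8v^TBz+2z^TBz)/|z|+2|z|\tr B,\\
\Delta(|z|\,z^TBw)&=(8z^TBw-2z^TBz)/|z|-2|z|\tr B,\\
\Delta(|z|\,z^TBz)&=12z^TBz/|z|+4|z|\tr B,\qquad \Delta|z|^3=24|z| .
\end{align*}
Adding up gives $\Delta U_0=2P/|x_1-y_1|$. The other three pairs of opposite spin follow by
symmetry. Finally, $\Delta(|v|P)=8P/|v|$ and $\Delta(|w|P)=8P/|w|$. The identities hold
distributionally, since the functions are locally Lipschitz and smooth outside
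codimension three.

\item By \eqref{eq:local} and Corollary \ref{cor:B},
\[
|\Delta(\psi-P-U)|=|2V_4(\psi-P)+2V_{\rm reg}\psi|\le CV_4|Y|^{5/2}.
\]
Lemma \ref{lem:taylor} with $\beta=\frac72$ yields $\psi-P-U=p+O(|Y|^{7/2})$. The left side is
$O(|Y|^{5/2})$, so $p$ is a homogeneous cubic. It is odd in $v$ and in $w$. Hence it has the form
$v^TL(r)w$ for $Y'=0$.\qedhere
\end{enumerate}
\end{proof}

The next lemma says that the cusp fills the kernel of $B$, whatever the unknown smooth
term $L$ may be. Its proof is in Appendix \ref{app:rank}.

\begin{lemma}\label{lem:rank}
Let $B+B^T\ne0$, $\Nk:=\ker B^T$ and $\Nk':=\ker B$. For every real matrix $L(r)$ linear in $r$
there is an $r\ne0$ such that the bilinear form $v^T(\nabla^2G(r)+L(r))\,w$ is nondegenerate on
$\Nk\times\Nk'$.
\end{lemma}

\begin{theorem}\label{thm:cusp}
Every real eigenfunction of a molecule that has singlet contact is obstructed.
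\end{theorem}
\begin{proof}
Fix a contact point with $B+B^T\neq0$. Take $L$ from Proposition \ref{prop:exp} and $r$ from
Lemma \ref{lem:rank}, and put $Q:=\nabla^2G(r)+L(r)$.
\begin{enumerate}
\item The third-order term on the kernels.

For $v\in\Nk$ and $w\in\Nk'$, all terms of $U$ except those with $G$ vanish. Taylor expansion at
$r$ gives
\begin{align*}
T(v,w,r)&=-\sum_{e,e'}ee'\,G\bigl(r+\tfrac12(ev-e'w)\bigr)+v^TL(r)w\\
&=v^TQw+O\bigl((|v|+|w|)^3\bigr).
\end{align*}

\item Choice of the sphere.

By nondegeneracy there is a linear map $J_0:\Nk\to\Nk'$ with $v^TQJ_0v=|v|^2$ on $\Nk$. Extend it by
zero on $\Nk^\perp$, and put $J:=B^T+J_0$. For $\eta>0$ let $Y(\omega)$, $\omega\in S^2$, be the point with
coordinates $(v,w,r,Y')=(\eta\omega,\eta J\omega,r,0)$. Then
\[
P(Y(\omega))=\eta^2|B^T\omega|^2\ge0,
\]
with equality exactly for $\omega\in\Nk$. For these $\omega$, step 1 gives
$T(Y(\omega))=\eta^2+O(\eta^3)$. We fix $\eta$ so small that this is positive.

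\item Scaling.

The function $T\circ Y$ is bounded below by a positive constant on a neighbourhood of
$\Nk\cap S^2$, and so is $P\circ Y$ outside this neighbourhood. Hence
$(P+\varepsilon T)\circ Y\ge c\,\varepsilon$ on $S^2$ for all small $\varepsilon>0$. The map
$\sigma_\varepsilon(\omega):=X_0+\varepsilon Y(\omega)$ is a test map. Since $P$ and $T$ are homogeneous of
degrees $2$ and $3$,
\[
\psi\circ\sigma_\varepsilon=\varepsilon^2(P+\varepsilon T)\circ Y+O(\varepsilon^{7/2})
\ge c\,\varepsilon^3-C\varepsilon^{7/2}.
\]
This is positive for small $\varepsilon$.\qedhere
\end{enumerate}
\end{proof}

\section{Energy versus Variance}\label{sec:cost}
\begin{theorem}\label{thm:cost}
Let $H$ be a molecule such that $E_0$ is an isolated eigenvalue of finite multiplicity.
Suppose that every nonzero real ground state is obstructed. Then there are
$c,C,V_0>0$ with the following properties.
\begin{enumerate}
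\item Every normalized real block determinant $\psi\in\HH^1_\R$ satisfies $\delta(\psi)\ge c$.
\item Every normalized $\psi\in\HH^2_\C$ in a critical class satisfies
\[
\delta(\psi)\,\log\bigl(2+\Var(\psi)\bigr)\ge c .
\]
\item For each critical class and each $V\ge V_0$, the class contains a normalized
$\psi\in\HH^2_\C$ with $\Var(\psi)\le V$ and $\delta(\psi)\le C/\log V$.
\end{enumerate}
\end{theorem}
\begin{proof}
\begin{itemize}
\item Uniform choice of test maps.

The real and imaginary parts of a ground state are ground states. So every nonzero
complex ground state is obstructed, too. The ground states $g$ with $\frac12\le\|g\|\le1$ form
a compact set in the supremum norm. Hence there are finitely many balls
$\Bl_i\subset\mathcal T_{S^2}$ and a $c>0$ such that each such $g$ satisfies, for some $i$,
$|g|\ge c$ on $\sigma(S^2)$ for all $\sigma\in\Bl_i$. A test map on $S^2$ restricts to one on the
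equator, so the same holds for $S^1$.

\item Distance to the ground states.

Write $\delta=\delta(\psi)$. The first two claims are trivial if $\delta$ exceeds a fixed positive
number, so let $\delta$ be small. Decompose $\psi=g+u$, where $g$ is the orthogonal projection
onto the ground states. Then $\delta=\langle u,(H-E_0)u\rangle$. The spectral gap gives
$\|u\|^2\le C\delta$, hence $\frac12\le\|g\|\le1$. If $\psi\in\HH^2_\C$, we also have
$\|(H-E_0)u\|^2=\Var(\psi)+\delta^2$. By the equivalence of norms,
\begin{equation}\label{eq:u}
\|u\|_{H^1}^2\le C\delta,\qquad \|u\|^2_{H^2}\le C\bigl(1+\Var(\psi)\bigr).
\end{equation}

\item Lower bounds.

The function $u$ is continuous, and $|u|=|g|$ at every zero of $\psi$. By Proposition
\ref{prop:zero}, $I(u)\ge c$ for one of the finitely many balls. For a real block
determinant, Lemma \ref{lem:slice} with $M=S^1$ and \eqref{eq:u} give $\delta\ge c$. For a critical
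class they give, with $M=S^2$,
\[
c\le C\bigl(\delta\log R+R^{-2}(1+\Var(\psi))\bigr)\qquad\text{for all }R\ge2 .
\]
Choose $R^2$ to be a sufficiently large fixed multiple of $2+\Var(\psi)$. Then the second term is
at most $c/2$, and the second claim follows.

\item Upper bound.

Let $g$ be a normalized real ground state. Let $\Sigma$ be $\{c_{\ell_1}=0\}$ for the full class and
$\{D_{\ell_1}=D_{\ell_2}=0\}$ for the two block classes. Let $\chi$ be the product of the cutoffs
$\chi_t$ over the subspaces of codimension $2$ that make up $\Sigma$. It is symmetric. By Lemma
\ref{lem:rep}, $\chi g$ belongs to the class. Moreover, $\|\chi g\|\to1$ as $t\to\infty$, and
\[
(H-E_0)\chi g=-\nabla\chi\cdot\nabla g-\tfrac12g\,\Delta\chi,\qquad
\langle\chi g,(H-E_0)\chi g\rangle=\tfrac12\int|\nabla\chi|^2g^2 .
\]
By \eqref{eq:cut}, the first expression has norm at most $Ce^{4t}$. For the second, split
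$X=(\xi,X')$ with $\xi\in\R^2$ normal to one of the subspaces. The embedding
$H^2(\R^2)\subset L^\infty$ gives $\int\sup_\xi|g(\xi,X')|^2dX'\le C\|g\|_{H^2}^2$. Together with
\eqref{eq:cut} this bounds the integral by $C/t$. So $\psi=\chi g/\|\chi g\|$ has $\delta(\psi)\le C/t$ and
$\Var(\psi)\le Ce^{8t}$ for large $t$. Take $t=\frac19\log V$.\qedhere
\end{itemize}
\end{proof}

\section{Highly Charged Ions}\label{sec:ions}
It remains to exhibit systems that satisfy the hypotheses. We consider one nucleus of
charge $Z$ and $N\ge4$ electrons, with $N_\up=\lceil N/2\rceil$ and $N_\dn=\lfloor N/2\rfloor$. Every spin
multiplet meets this sector, so its ground states are true ground states of the ion.

Rescaling lengths by $Z$ turns $Z^{-2}H$ into $H_Z=H_\infty+Z^{-1}\sum_{i<j}|x_i-x_j|^{-1}$, where
$H_\infty$ describes $N$ independent hydrogen electrons. The ground space $\mathcal G_\infty$ of
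$H_\infty$ is spanned by \emph{configurations}: products of an up and a down Slater determinant
of hydrogen orbitals, each filling the shells in order. Up to normalization, the orbitals
of the first two shells are $\phi(x)=e^{-|x|}$ (called $1s$) and $f_\mu\phi$, where
\[
f_0=\bigl(1-\tfrac12|x|\bigr)e^{|x|/2}\quad(2s),\qquad
f_i=\ell_i(x)\,e^{|x|/2},\ \ i=1,2,3\quad(2p).
\]

For $N\le9$ we use a theorem of Friesecke and Goddard \cite[Theorem 3.1]{FG}. It states that, as
$Z\to\infty$, the ground state projection converges in norm to the projection onto an
explicit subspace. For $4\le N\le9$, their basis vectors of this subspace are nonzero multiples
of $1s^22s^2$ times orthonormal states of the $2p$ shell, plus terms without $2s$ electrons.
Consequently:
\begin{quote}
$(*)$\quad every nonzero limit of ground states contains, with nonzero coefficient, a
configuration in which $1s$ and $2s$ are occupied for both spins.
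\end{quote}
For $N\ge10$, $(*)$ is automatic, because the second shell is full in every configuration.

\begin{proposition}\label{prop:ions}
For every $N\ge4$ there is a $Z_0$ such that, for all $Z\ge Z_0$, $E_0$ is an isolated eigenvalue of
finite multiplicity and every nonzero real ground state has singlet contact.
\end{proposition}
\begin{proof}
The lowest eigenvalue of $H_\infty$ is isolated and of finite multiplicity, and the repulsion is
nonnegative and $H_\infty$-bounded. Perturbation theory \cite{Kato} gives the first claim. It also
shows that normalized ground states $\psi_k$ of $H_{Z_k}$, with $Z_k\to\infty$, converge in $L^2$ along
a subsequence to a unit vector $\psi_\infty\in\mathcal G_\infty$. Suppose that the $\psi_k$ are real and that
none has singlet contact.
\begin{enumerate}
\item The limit has no singlet contact.

By the Feynman--Kac formula, $|e^{-H_Z}\psi|\le e^{-H_\infty}|\psi|$ on $L^2(\R^n)$, and $e^{-H_\infty}$ maps $L^2$
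boundedly into $L^\infty$ \cite{Simon}. So the $\psi_k$ are uniformly bounded. Fix a contact point.
Corollary \ref{cor:B} applies to all $\psi_k$ and to $\psi_\infty$ with the same constants. Comparing
$L^2$-norms on a small ball of radius $\rho$, we obtain
\[
|B_k-B_\infty|\le C\rho^{-2-n/2}\|\psi_k-\psi_\infty\|+C\rho^{1/2}.
\]
Hence $B_k\to B_\infty$, and $B_\infty+B_\infty^T=0$ at every contact point.

\item Reduction to four electrons.

Take a configuration as in $(*)$ and delete its four $1s$ and $2s$ electrons. Integrate
$\psi_\infty$ against the resulting function of the other $N-4$ electrons. Since $1s$ is
occupied for both spins in every configuration, the result is
\[
F=\phi(x_1)\phi(x_2)\phi(y_1)\phi(y_2)\sum_{\mu,\nu=0}^3\Gamma_{\mu\nu}
\bigl(f_\mu(x_1)-f_\mu(x_2)\bigr)\bigl(f_\nu(y_1)-f_\nu(y_2)\bigr)
\]
with $\Gamma_{00}\neq0$. Higher shells do not occur here. For $N\le9$ they are empty. For $N\ge10$ every
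configuration contains $2s$ for both spins, so that only $\mu=\nu=0$ contributes.

The function $\psi_\infty$ is a finite sum of products of orbitals, so taking the coefficient
of the term bilinear in $v,w$ commutes with this integration. With $S:=\Gamma+\Gamma^T$, step 1 gives
\[
\sum_{\mu,\nu}S_{\mu\nu}\,\nabla f_\mu(a)\,\nabla f_\nu(a)^T=0\qquad\text{for all }a\ne0 .
\]

\item The contradiction.

We have $\nabla f_0(a)=-\frac14e^{|a|/2}a$, and $\nabla f_i(a)\to e_i$ as $a\to0$. Letting $a\to0$ shows that
$S_{ij}=0$ for $i,j\ge1$. What remains is the symmetrized product of the nonzero vector
$\nabla f_0$ with $S_{00}\nabla f_0+2\sum_iS_{0i}\nabla f_i$. So the latter vector vanishes for all $a\neq0$.
Letting $a\to0$ again gives $S_{0i}=0$, and then $S_{00}=0$. But $S_{00}=2\Gamma_{00}\ne0$.\qedhere
\end{enumerate}
\end{proof}

\section{Discussion}
The preceding results combine as follows.

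\begin{theorem}
Consider backflow determinants with continuous orbitals in three dimensions.
\begin{enumerate}
\item Table \eqref{table} gives sufficient numbers of determinants for all particle numbers,
and the optimal ones for $N_\up,N_\dn\ge4$.
\item For every molecule, $\inf\delta(\psi)=0$ over single real full determinants. If a ground
state exists, $\delta(\psi)$ and $\Var(\psi)$ can be made to tend to zero together with two real full
determinants, and also with one complex full determinant.
\item Let $N_\up,N_\dn\geq 2$, let $E_0$ be an isolated eigenvalue of finite multiplicity, and let every
nonzero real ground state have singlet contact. Then $\inf\delta(\psi)>0$ over single real block
determinants. Over single real full determinants, and over each of the other two
critical classes,
\[
\frac c{\log V}\le\inf\{\delta(\psi):\Var(\psi)\le V\}\le\frac C{\log V}\qquad\text{for all large }V .
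\]
\item The hypotheses of item 3 hold for every atomic ion with $N\ge4$ electrons and nuclear
charge $Z\ge Z_0(N)$, in the sector $N_\up-N_\dn\in\{0,1\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Item 1 is Proposition \ref{prop:upper} with Theorem \ref{thm:table}. Item 2 follows from density,
because $H$ is real, its form is continuous on $\HH^1$, and $H:\HH^2\to\HH^0$ is bounded. Item 3
combines Theorems \ref{thm:cusp} and \ref{thm:cost}. Item 4 is Proposition \ref{prop:ions}.
\end{proof}

One usually expects the variance to vanish as the trial energy approaches $E_0$. For one real
full determinant the opposite happens under the hypotheses of item 3: the variance
tends to infinity along every minimizing sequence. No enlargement of the network changes
this, while a second determinant or complex orbitals remove the effect. So there is a limit
inherent in the single real determinant, but the energy alone does not reveal it.

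The energy gap for one real block determinant is in line with the computations of \cite{LGL}. It is
a quantitative form of the observation that a product of two determinants has too many
nodal cells, known for beryllium from \cite{BCR} and discussed more generally in
\cite{Mitas}. The obstruction for full determinants is different in nature. It lives on
surfaces, and counting nodal cells does not detect it.

Two limitations should be stated. First, the upper bounds concern the class of all continuous
or smooth orbital matrices and say nothing about the size of a network. Second, we have
not proven singlet contact for any neutral atom or molecule, and we have no numerical values
for $Z_0(N)$ or $c$. For a simple ground state the condition amounts to the
non-vanishing of one matrix at one configuration, and we expect it to be the typical case.

\appendix
\section{Proof of Lemma \ref{lem:taylor}}\label{app:taylor}
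We use the standard method of subtracting Taylor polynomials from Newtonian potentials
(compare \cite{CF}). First note that
\begin{equation}\label{eq:kato}
\sup_Y\int_{|\tilde Y|\le t}|Y-\tilde Y|^{2-n}\,V_4(\tilde Y)\,d\tilde Y\le Ct .
\end{equation}
Indeed, take one of the six terms of $V_4$ and integrate along its singular subspace, which has
dimension $n-3$. This leaves a multiple of $\int|z-\tilde z|^{-1}|\tilde z|^{-1}d\tilde z$ over a ball of
radius $Ct$ in $\R^3$, which is at most $Ct$.

By scaling we may assume $\rho=1$. For $k\ge0$ let $u_k$ be the Newtonian potential of the
restriction of $\Delta u$ to the shell $2^{-k-1}<|Y|\le2^{-k}$. By \eqref{eq:kato},
$|u_k|\le C\Lambda2^{-k\beta}$ everywhere. Moreover, $u_k$ is harmonic for $|Y|<2^{-k-1}$.

Let $m$ be the integer with $m<\beta<m+1$. Let $p_k$ be the Taylor polynomial of $u_k$ of degree $m$ at the
origin, and put $t_k:=2^k|Y|$. By the interior estimates for harmonic functions, the part
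of $p_k$ of degree $j$ is bounded by $C\Lambda2^{-k\beta}t_k^j$. Hence $\sum_kp_k$ converges to a
polynomial. For $t_k\le\frac14$ we use Taylor's theorem, and for $t_k>\frac14$ we bound $u_k$ and $p_k$
separately. This gives
\[
|u_k-p_k|\le C\Lambda\,2^{-k\beta}\min\{t_k^m,t_k^{m+1}\}
=C\Lambda\,|Y|^\beta\min\{t_k^{m-\beta},t_k^{m+1-\beta}\}.
\]
The sum over $k$ of the last minimum is bounded independently of $Y$.

Finally, $u-\sum_ku_k$ agrees almost everywhere in the unit ball with a harmonic function bounded
by $C(\Lambda+\sup|u|)$. Adding its Taylor polynomial of degree $m$ to $\sum_kp_k$ yields $p$. The
estimate holds everywhere because $u$ is continuous. Uniqueness is clear.\qed

\section{Proof of Lemma \ref{lem:rank}}\label{app:rank}
We write $z$ for the variable $r$ and put $\rho:=|z|$. The polynomial $\rho^2$ is prime in
$\R[z_1,z_2,z_3]$. Differentiating \eqref{eq:G} shows that $A:=24\rho^3\,\nabla^2G$ is the polynomial matrix
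\begin{equation}\label{eq:A}
A=-q\,zz^T+\rho^2A_1+\rho^4\nabla^2q,\qquad A_1:=q\,\mathbf 1+z\,\nabla q^T+\nabla q\,z^T .
\end{equation}
The matrix $\nabla^2G$ is even in $z$, and $L$ is odd. Since $B\ne0$, the common dimension of $\Nk$ and
$\Nk'$ is $0$, $1$ or $2$. In the first case there is nothing to prove. In the other two, suppose
that the form is degenerate for all $z\neq0$.

\begin{enumerate}
\item $\dim\Nk=1$.

Let $k$ and $k'$ span $\Nk$ and $\Nk'$. Separating the even part gives $k^TAk'=0$. By \eqref{eq:A}, $\rho^2$
divides $q\cdot(k\cdot z)(k'\cdot z)$, hence it divides $q$. So $z^TBz=b|z|^2$ for some $b\in\R$. Inserting
$z=k$ gives $b=0$. This contradicts $B+B^T\ne0$.

\item $\dim\Nk=2$.

Now $B=b\,pp'^T$ with unit vectors $p,p'$ and $b\ne0$, and $\Nk=p^\perp$, $\Nk'=p'^\perp$. For a
$3\times3$ matrix $F$ let $d(F)$ be the determinant of the form $v^TFw$ in positively oriented
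orthonormal bases of these two planes. Adding the equations $d(\nabla^2G+L)=0$ at $z$ and at $-z$
gives $d(\nabla^2G)=-d(L)$. Hence $d(A)=-24^2\rho^6d(L)$ is divisible by $\rho^6$.

On the other hand, expanding a $2\times2$ determinant gives
\[
d(F-q\,zz^T)=d(F)-q\,(p\times z)^TF\,(p'\times z).
\]
We apply this to $F=\rho^2A_1+\rho^4\nabla^2q$, for which $d(F)$ is divisible by $\rho^4$. Both cross products
are orthogonal to $z$, so
\[
(p\times z)^TA_1(p'\times z)=q\,\bigl((p\cdot p')\rho^2-(p\cdot z)(p'\cdot z)\bigr).
\]
Since $q\equiv b\,(p\cdot z)(p'\cdot z)$ modulo $\rho^2$, we obtain
\[
d(A)\equiv b^2\rho^2\,(p\cdot z)^3(p'\cdot z)^3\pmod{\rho^4}.
\]
Thus $d(A)$ is not even divisible by $\rho^4$, a contradiction.\qed
\end{enumerate}

\end{document}
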